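\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Cau}{\mathcal C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\simc}{sim}
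\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Transfer of similarity to contractions through operator-valued inner functions: the exact range of Douglas's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta$ be a non-constant inner function with values in a von Neumann algebra $\Mm$, and let $A$ be a Hilbert space operator whose spectrum avoids the singularities of $\Theta$. For $\Mm=\C$, Badea recently proved Douglas's conjecture that $\Theta(A)$ is similar to a contraction only if $A$ is. We show that this holds for all $\Theta$ and $A$ if and only if $\Mm$ is finite and injective. Thus it is true for matrix-valued inner functions and for the hyperfinite $\mathrm{II}_1$ factor, and it is true for the algebra of a discrete group exactly when the group is amenable. If only functions with $\|\Theta(0)\|<1$ are admitted, the necessary and sufficient condition is that $\Mm$ have a hypertrace. In our counterexamples $A$ is not even polynomially bounded. We also extend the scalar theorem from inner functions and the disc to arbitrary holomorphic functions and arbitrary compact $K$-spectral sets, for operators on any Banach space, under a sharp condition on the critical points.
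\end{abstract}

%%=====================================================================
\section{Introduction and preliminaries}
%%=====================================================================

\subsection{Operators similar to contractions}
A bounded operator $A$ on a complex Hilbert space $\Hh$ is \emph{similar to a contraction} when $\|LAL^{-1}\|\le1$ for some invertible $L$. The infimum of $\|L\|\|L^{-1}\|$ over such $L$ is denoted by $\simc(A)$. Setting $H=L^*L$, one sees that the property amounts to the existence of a \emph{Lyapunov operator} for $A$, meaning a positive invertible $H$ with $A^*HA\le H$, and that
\begin{equation}\label{eq:sim}
 \simc(A)^2=\inf\{\|H\|:\ H\ge I,\ A^*HA\le H\}.
\end{equation}
Such an operator is \emph{polynomially bounded}: $\|p(A)\|\le C\|p\|_\infty$ for all polynomials $p$, the supremum norm being taken over the unit disc. Pisier \cite{Pisier} showed that this inequality is not sufficient. By Paulsen's theorem \cite{Paulsen}, $A$ is similar to a contraction if and only if the inequality holds, with one constant, for matrix-valued polynomials of every size.

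\subsection{Douglas's conjecture}
Let $\Theta$ be a non-constant inner function that is holomorphic near the spectrum of $A$. We study the implication
\begin{equation}\label{eq:douglas}
 \Theta(A)\ \text{similar to a contraction}
 \quad\Longrightarrow\quad A\ \text{similar to a contraction}.
\end{equation}
Mascioni \cite{Mascioni} established it for finite Blaschke products, and R.~G.~Douglas conjectured it for infinite ones; see \cite{LS}. Partial results were obtained by Stessin \cite{Stessin} and by Kazas and Kelley (see the account in \cite{Badea}). Badea \cite[Theorems~2.1 and~3.2]{Badea} has now proved \eqref{eq:douglas} for all scalar inner functions, by an identity that converts a Lyapunov operator for $\Theta(A)$ into one for $A$.

There are related results for domains other than the disc. Nevanlinna \cite{Nevanlinna} treated polynomial lemniscates without critical points, and rational lemniscates are considered in \cite{ANV}. Dritschel, Est\'evez and Yakubovich \cite{DEY} studied families of test functions on domains with piecewise analytic boundary. Bello and Yakubovich \cite{BY} have announced the analogue of Mascioni's theorem for proper maps of finitely connected analytic domains onto the disc. In all these results the functions applied to $A$ in the hypothesis are scalar.

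\subsection{Our contribution}
The inner functions of model theory are operator-valued, and \eqref{eq:douglas} makes sense for them, with $\Theta(A)$ acting on a tensor product. We determine exactly which coefficients are allowed. Our main result, Theorem~\ref{thm:main}, states that
\begin{quote}
\emph{Douglas's conjecture holds for inner functions with values in a von Neumann algebra $\Mm$ if and only if $\Mm$ is finite and injective.}
\end{quote}
The theorem of \cite{Badea} is the case $\Mm=\C$.

For the positive half we extend Badea's identity. The coefficients of $\Theta$ no longer commute with the Lyapunov operator, and we use a hypertrace to move them past it. The resulting bound for $\simc(A)$ does not involve the size of the coefficients. The negative half takes most of the work. In every von Neumann algebra without a hypertrace we construct an inner function with $\|\Theta(0)\|<1$, together with an operator $A$ that is not polynomially bounded although $\Theta(A)$ is similar to a contraction.

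We also prove that the scalar theorem depends neither on inner functions, nor on the disc, nor on Hilbert space. If a compact set is $K$-spectral for $f(A)$, then its preimage is $K'$-spectral for $A$, provided that no critical point of $f$ lies both in the spectrum and on the boundary of the preimage (Theorem~\ref{thm:pullback}). No regularity of the set is required.

Throughout, functions are assumed to be holomorphic near the spectrum. The examples in \cite[Section~5]{Badea} show that this hypothesis cannot just be omitted.

\subsection{Organisation of the paper}
We finish this section with notation and two lemmas. The transfer theorem is proved in Section~\ref{sec:transfer}, and the counterexamples are constructed in Section~\ref{sec:obstruction}. Section~\ref{sec:exact} combines the two. Section~\ref{sec:variant}, on general holomorphic functions, is independent of Sections~\ref{sec:transfer}--\ref{sec:exact}.

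\subsection{Notation and the functional calculus}
We write $\D$ for the open unit disc, $m$ for normalised Lebesgue measure on $\T=\partial\D$, and $R(z,A)=(zI-A)^{-1}$. A \emph{Schur function} is a holomorphic map $\Theta:\D\to\Bcal(\Ee)$ with $\|\Theta\|_\infty\le1$, where $\Ee$ is a Hilbert space. It is \emph{inner} if multiplication by $\Theta$ is unitary on $L^2(\T)\otimes\Ee$; for separable $\Ee$ this means that its boundary values are unitary almost everywhere.

Let $\Omega(\Theta)$ consist of $\D$, of the open arcs of $\T$ across which $\Theta$ continues holomorphically with unitary values on the arc, and of the points $|z|>1$ for which $\Theta(1/\overline z)$ is invertible. At the latter points put $\Theta(z)=(\Theta(1/\overline z)^*)^{-1}$. By reflection, $\Omega(\Theta)$ is open and $\Theta$ is holomorphic on it. For a scalar inner function, $\Sp(\Theta):=\C\setminus\Omega(\Theta)$ is the reflected singularity set of \cite{Badea}. Under the \emph{separation hypothesis}
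\begin{equation}\label{eq:sep}
 \sigma(A)\cap\Sp(\Theta)=\varnothing
\end{equation}
we choose a contour $\Gamma$ surrounding $\sigma(A)$ in $\Omega(\Theta)$ and define
\[
 \Theta(A)=\frac1{2\pi i}\int_\Gamma R(z,A)\otimes\Theta(z)\,dz\in\Bcal(\Hh\otimes\Ee).
\]
We say that $\Theta$ \emph{transfers similarity} if \eqref{eq:douglas} holds for every Hilbert space operator satisfying \eqref{eq:sep}.

A \emph{hypertrace} for a unital $C^*$-algebra $\Mm\subset\Bcal(\Ee)$ is a state $\varphi$ on $\Bcal(\Ee)$ with $\varphi(ax)=\varphi(xa)$ for all $a\in\Mm$ and $x\in\Bcal(\Ee)$. A von Neumann algebra is \emph{injective} if it is the range of a norm-one projection on $\Bcal(\Ee)$. Basic facts about von Neumann algebras are taken from \cite{Takesaki}.

Finally, $\Cau f(z)=\pi^{-1}\int_\C f(\lambda)(z-\lambda)^{-1}d^2\lambda$ is the Cauchy transform, so that $\dbar\Cau f=\Cau\dbar f=f$ for $f\in C_c^\infty(\C)$. For $\eta\in C_c^\infty(\C)$ and $g$ smooth near $\supp\eta$, this gives Vitushkin's localisation formula \cite{Gamelin}
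\begin{equation}\label{eq:vit}
 \Cau(\eta\,\dbar g)=\eta g-\Cau(g\,\dbar\eta),\qquad
 \|\Cau(\eta\,\dbar g)\|_\infty\le C_\eta\sup_{\supp\eta}\|g\|.
\end{equation}
Here $g$ may be matrix-valued, and $C_\eta$ depends only on the $C^1$ norm of $\eta$ and the diameter of its support.

\subsection{Two preliminary results}
A kernel $k$ is \emph{positive} if all finite matrices $[k(z_i,z_j)]$ are positive.

\begin{lemma}[The continued kernel]\label{lem:kernel}
Let $\Theta$ be a Schur function with values in a unital $C^*$-algebra $\Mm\subset\Bcal(\Ee)$. Then
\[
 K(z,w)=\frac{I-\Theta(z)\Theta(w)^*}{1-z\overline w}
\]
extends to an $\Mm$-valued function on $\Omega(\Theta)^2$, holomorphic in $z$ and $\overline w$. The kernels $K(z,w)$ and $2(1+z\overline w)K(z,w)-K(0,0)$ are positive there. If $K(0,0)=0$, then $\Theta$ is constant.
\end{lemma}

\begin{proof}
The numerator vanishes where $z\overline w=1$, so the singularity is removable. By the realisation theorem for Schur functions (see \cite[Chapter~VI]{NF}), there is a unitary
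$U=\begin{psmallmatrix}T&B\\C&\Theta(0)\end{psmallmatrix}$ with $\Theta(z)=\Theta(0)+zC(I-zT)^{-1}B$ on $\D$. For $z\in\D$ and $e(z)=C(I-zT)^{-1}$ we have
\begin{equation}\label{eq:row}
 \begin{pmatrix}ze(z)&I\end{pmatrix}U=\begin{pmatrix}e(z)&\Theta(z)\end{pmatrix}.
\end{equation}
For $z\in\Omega(\Theta)$ with $|z|>1$, write the same identity for $U^*$ at the point $1/z$, and multiply it by $\Theta(z)$ on the left and by $U$ on the right. This gives \eqref{eq:row} with $e(z)=\Theta(z)B^*(zI-T^*)^{-1}$. As $UU^*=I$, it follows that $K(z,w)=e(z)e(w)^*$ on $(\Omega(\Theta)\setminus\T)^2$, so $K$ is positive there.

The first entry of \eqref{eq:row} reads $C=e(z)-ze(z)T$. Hence
\[
 \Bigl\|\sum_iC^*\xi_i\Bigr\|^2\le
 2\Bigl\|\sum_ie(z_i)^*\xi_i\Bigr\|^2+2\Bigl\|\sum_i\overline{z_i}\,e(z_i)^*\xi_i\Bigr\|^2 .
\]
Since $CC^*=K(0,0)$, the second kernel is positive as well. Points of $\T$ are covered by continuity. If $K(0,0)=0$, then $C=0$ and $\Theta=\Theta(0)$.
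\end{proof}

The next lemma is due to Connes \cite{Connes} for factors and to Haagerup \cite{Haagerup} in general. We recall the argument.

\begin{lemma}[Hypertraces and injectivity]\label{lem:hyper}
For a von Neumann algebra $\Mm\subset\Bcal(\Ee)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Mm$ is finite and injective;
\item for each non-zero positive $a\in\Mm$ there is a hypertrace with $\varphi(a)>0$;
\item $\Mm p\subset\Bcal(p\Ee)$ has a hypertrace for each non-zero central projection $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A norm-one projection onto $\Mm$ is a positive $\Mm$-bimodule map. Composing it with a tracial state that does not vanish at $a$ proves (i)$\Rightarrow$(ii). Taking $a=p$, restricting and normalising proves (ii)$\Rightarrow$(iii).

Assume (iii). Then $\Mm$ is finite, because a properly infinite summand has no tracial state. The hypertraces for $\Mm$ form a weak-$*$ compact convex set, and each non-zero central projection takes the value $1$ at one of them. By the Hahn--Banach theorem, every state of the centre extends to a hypertrace. Tracial states are determined by their restrictions to the centre, so every normal tracial state $\tau$ extends to a hypertrace $\varphi$. Let $p$ be the support of $\tau$. For $0\le x\in\Bcal(\Ee)$, the functional $a\mapsto\varphi(xa)$ on $\Mm$ lies between $0$ and $\|x\|\tau$, so it equals $\tau(\mathcal P(x)\,\cdot\,)$ for a unique positive $\mathcal P(x)\in\Mm p$. The map $\mathcal P$ extends linearly, and $\mathcal P(a)=ap$ for $a\in\Mm$. Summing these maps over a maximal family of normal tracial states with orthogonal supports gives a positive unital projection onto $\Mm$.
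\end{proof}

%%=====================================================================
\section{The transfer theorem for operator-valued functions}\label{sec:transfer}
%%=====================================================================

In this section $\Mm\subset\Bcal(\Ee)$ is a unital $C^*$-algebra with a hypertrace $\varphi$, the Schur function $\Theta$ takes its values in $\Mm$, and $A$ satisfies \eqref{eq:sep}. Define a positive unital map $\Ex:\Bcal(\Hh\otimes\Ee)\to\Bcal(\Hh)$ by
$\langle\Ex(H)x,y\rangle=\varphi(\iota_y^*H\iota_x)$, where $\iota_x\xi=x\otimes\xi$. For a continuous kernel $k:\Gamma^2\to\Mm$ put
\begin{equation}\label{eq:hered}
 [k]_H=\frac1{4\pi^2}\int_\Gamma\!\int_\Gamma
 R(w,A)^*\,\Ex\bigl(H(I\otimes k(z,w))\bigr)\,R(z,A)\,dz\,d\overline w .
\end{equation}
This is a form of Agler's hereditary calculus \cite{Agler}.

\begin{theorem}[Transfer in the presence of a hypertrace]\label{thm:transfer}
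Suppose that $\kappa:=\varphi(I-\Theta(0)\Theta(0)^*)>0$. Then $\Theta(A)$ is similar to a contraction if and only if $A$ is. If $H\ge I$ is a Lyapunov operator for $\Theta(A)$, then $Q=[K]_H$ satisfies
\begin{equation}\label{eq:stein}
 Q-A^*QA=\Ex\bigl(H-\Theta(A)^*H\Theta(A)\bigr),\qquad Q\ge\frac\kappa4I .
\end{equation}
Consequently
\begin{equation}\label{eq:bound}
 \simc(A)\le2\kappa^{-1/2}\,\bigl\|[K]_I\bigr\|^{1/2}\simc(\Theta(A)).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Positivity.} Since $\varphi$ is a hypertrace,
\begin{equation}\label{eq:move}
 R_2^*\,\Ex\bigl(H(I\otimes a_1a_2^*)\bigr)R_1
 =\Ex\bigl((R_2\otimes a_2)^*H(R_1\otimes a_1)\bigr)
\end{equation}
for $R_1,R_2\in\Bcal(\Hh)$ and $a_1,a_2\in\Mm$. If $k$ is a positive kernel, then on any finite set of points $k(z_i,z_j)=\sum_la_{il}a_{jl}^*$ with $a_{il}\in\Mm$. By \eqref{eq:move}, a Riemann sum for \eqref{eq:hered} with the same nodes in both variables has the form $\sum_l\Ex(T_l^*HT_l)$. Thus $[k]_H\ge0$ whenever $k$ and $H$ are positive. In particular, $0\le Q\le\|H\|\,[K]_I$.

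\emph{The identity.} The relation $zR(z,A)=R(z,A)A+I$ and Cauchy's theorem give $[z\overline wK]_H=A^*QA$. Therefore, using \eqref{eq:move} once more,
\[
 Q-A^*QA=[I-\Theta(z)\Theta(w)^*]_H=\Ex(H)-\Ex\bigl(\Theta(A)^*H\Theta(A)\bigr)\ge0 .
\]

\emph{The lower bound.} By this inequality, Lemma~\ref{lem:kernel} and $H\ge I$,
\[
 4Q\ge2(Q+A^*QA)=[2(1+z\overline w)K]_H\ge[K(0,0)]_H\ge[K(0,0)]_I=\kappa I .
\]
So $Q$ is a Lyapunov operator for $A$, and \eqref{eq:bound} follows from \eqref{eq:sim}.

\emph{The reverse implication.} We may assume that $\|A\|\le1$. A unitary dilation of $A$ shows that $\|\Theta(rA)\|\le1$ for $0<r<1$, and $\Theta(rA)\to\Theta(A)$ in norm as $r\uparrow1$ because of \eqref{eq:sep}.
\end{proof}

\begin{corollary}[Matrix-valued inner functions]
Every non-constant inner function with values in $M_n(\C)$ transfers similarity.
\end{corollary}

\begin{proof}
Take for $\varphi$ the normalised trace. Then $\kappa>0$ by the last assertion of Lemma~\ref{lem:kernel}.
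\end{proof}

\begin{remark}
For a scalar Blaschke product, expanding $K$ in the Takenaka--Malmquist basis turns $[K]_H$ into the series of \cite[Theorem~2.1]{Badea}, and the equality in \eqref{eq:stein} becomes the identity proved there.
\end{remark}

%%=====================================================================
\section{Non-amenable obstructions}\label{sec:obstruction}
%%=====================================================================

We now show that the hypertrace is indispensable.

\begin{theorem}[Failure without a hypertrace]\label{thm:fail}
Let $\Mm\subset\Bcal(\Ee)$ be a von Neumann algebra with no hypertrace. There are an $\Mm$-valued inner function $\Theta$ with $\|\Theta(0)\|<1$ and an operator $A$ on a separable Hilbert space, with $\sigma(A)\subset\overline\D\setminus\Sp(\Theta)$, such that $\Theta(A)$ is similar to a contraction and $A$ is not polynomially bounded.
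\end{theorem}

The operator $A$ is a localised lacunary Foguel--Hankel operator; see \cite{Pisier,DP} for this class and for the use of the differentiation operator in its similarity theory. The function $\Theta$ is a limit of conjugates of diagonal functions, in the manner of Anosov and Katok \cite{AK}.

On $L^2=L^2(\T)$ let $D$ be the operator $Dz^j=jz^j$. For an interval $\mathcal I$, let $P_{\mathcal I}$ be the projection onto the span of the $z^j$ with $j\in\mathcal I$. Put $P_+=P_{[0,\infty)}$ and $P_-=I-P_+$, with ranges $H^2$ and $H^2_-$. The same symbols are used on $L^2\otimes\Ee$, and functions are identified with multiplication operators.

We write $c(x)=(x-i)/(x+i)$. For bounded operators $T,T'$ with non-negative imaginary parts,
\begin{equation}\label{eq:cayley}
\begin{gathered}
 I-c(T)^*c(T)=4(T^*-i)^{-1}(\im T)(T+i)^{-1},\\
 \|c(T)-c(T')\|\le2\|T-T'\| .
\end{gathered}
\end{equation}

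\subsection{A localised Foguel--Hankel operator}
Fix a smooth function $\rho\ge0$ on $\T$ that vanishes near $1$ but not identically, and put
\[
 \psi(z)=i\int_\T\frac{\zeta+z}{\zeta-z}\,\rho(\zeta)\,dm(\zeta),\qquad a=c\circ\psi .
\]
Off $\supp\rho$ the function $\psi$ is holomorphic and $\im\psi(z)$ has the sign of $1-|z|$. Also $\psi'(1)=-2i\int|\zeta-1|^{-2}\rho\,dm\ne0$. The restriction of $\psi$ to $\D$ extends smoothly to $\overline\D$, and we scale $\rho$ so that $|\psi|\le1$ there. Then
\begin{equation}\label{eq:half}
 a(\overline\D)\subset\{z\in\overline\D:\re z\le0\}.
\end{equation}
Choose an open disc $\Delta$ about $1$ on which $\psi$ and $a$ are holomorphic and injective. For $z\in\Delta$ we have $|a(z)|\le1$ exactly when $|z|\le1$. Fix a closed arc $J\subset\Delta\cap\T$ and a non-zero smooth function $\chi$ on $\T$, supported in $J$, with $0\le\chi\le1$. Write $\chi^2=\sum_j\gamma_jz^j$ and $C_\chi=\sum_j(1+|j|)|\gamma_j|$.

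Let $(n_k)$ be integers, to be specified later, with
\begin{equation}\label{eq:nk}
 n_0=1,\qquad n_k\ge4^kn_{k-1},\qquad\text{and put}\quad L_k=2n_{k-1}\quad(k\ge1).
\end{equation}
Set $b=\chi^2\sum_{k\ge1}n_k^{-1}z^{-n_k}$. For $g\in C^1(\overline\D)$ holomorphic in $\D$, define
\[
 \Pi(g)=\begin{pmatrix}P_-g&P_-\,b\,zg'\\0&g\end{pmatrix}
 \quad\text{on }H^2_-\oplus H^2,\qquad\text{and let}\quad A=\Pi(a).
\]
Since $P_-gP_-=P_-g$, the map $\Pi$ is a unital homomorphism, continuous for the $C^1$ norm. Hence $\sigma(A)\subset a(\overline\D)$, and Cauchy's formula gives $f(A)=\Pi(f\circ a)$ for $f$ holomorphic near $a(\overline\D)$. The same definition and the same formula apply to operator-valued functions.

\begin{lemma}\label{lem:notpb}
For every sequence satisfying \eqref{eq:nk}, the operator $A$ is not polynomially bounded.
\end{lemma}

\begin{proof}
Suppose that it is. The functional
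\[
 \Lambda(g)=\langle\Pi(g)(0\oplus1),\overline z\oplus0\rangle=\int_\T b\,z^2g'\,dm
\]
then satisfies $|\Lambda(p\circ a)|\le C\|p\|_\infty$ for all $p$ holomorphic near $\overline\D$.

\emph{Removing the change of variable.} Fix $\eta\in C_c^\infty(a(\Delta))$ equal to $1$ near $a(J)$. Given a polynomial $g$ with $\|g\|_\infty\le1$, take a smooth $\widetilde g$ on $\C$ with $|\widetilde g|\le2$ and $\widetilde g=g$ near $\overline\D$. Put $u=\widetilde g\circ(a|_\Delta)^{-1}$ and $p=\Cau(\eta\,\dbar u)$. Then $p$ is holomorphic near $\overline\D$, and by \eqref{eq:vit} it is bounded independently of $g$. Moreover $g-p\circ a=\Cau(u\,\dbar\eta)\circ a$ near $J$, and the right-hand side is holomorphic and uniformly bounded on a fixed neighbourhood of $J$. As $b$ is supported in $J$, we conclude that
\begin{equation}\label{eq:Lambda}
 |\Lambda(g)|\le C'\|g\|_\infty\quad\text{for all polynomials }g .
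\end{equation}

\emph{Testing.} With $\mu_k=n_k-1$ we have $\Lambda(z^j)=\sum_{k\ge1}(j/n_k)\gamma_{\mu_k-j}$ and $j/n_k\le1+|\mu_k-j|$. Thus $\Lambda(z^{\mu_k})\to\gamma_0>0$, whereas $\Lambda(z^j)\to0$ as the distance from $j$ to $\{\mu_k\}$ tends to infinity. Following Fournier \cite{Fournier}, fix $N$ and $l\ge1$, put $g_l=0$ and $h_l=1$, and for $l<k\le l+N$ let
\[
 g_k=g_{k-1}+N^{-1/2}z^{\mu_k}h_{k-1},\qquad h_k=h_{k-1}-N^{-1/2}z^{-\mu_k}g_{k-1}.
\]
On $\T$ we have $|g_k|^2+|h_k|^2=(1+1/N)^{k-l}\le3$. The function $g_{l+N}$ is the sum of $N^{-1/2}\sum_{l<k\le l+N}z^{\mu_k}$ and at most $2^N$ further monomials with coefficients of modulus at most one. Their exponents are alternating sums $\mu_{k_1}-\mu_{k_2}+\dots+\mu_{k_s}$, with $s\ge3$ odd and $k_1>\dots>k_s>l$. Since $\mu_{k+1}\ge4\mu_k$, such a sum lies between $\frac34\mu_{k_1}$ and $\mu_{k_1}-\frac34\mu_{k_2}$. It is therefore positive, and its distance from $\{\mu_k\}$ is at least $\mu_l$. Hence $g_{l+N}$ is a polynomial and $\Lambda(g_{l+N})\to\gamma_0\sqrt N$ as $l\to\infty$. For large $N$ this contradicts \eqref{eq:Lambda}.
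\end{proof}

\subsection{A criterion for similarity}
Let $F:\T\to\Bcal(\Ee)$ be continuous. An \emph{$(n,L,\delta)$-switch} for $F$ is a self-adjoint operator $E$ on $L^2\otimes\Ee$ with $\|E\|\le2$ and $P_{\{i\}}EP_{\{j\}}=0$ for $|i-j|>n$, such that
\begin{equation}\label{eq:switch}
 \|EP_{[-L,L)}\|<\delta,\qquad
 \|z^{-n}Ez^n+E-\chi^2\|<\delta,\qquad
 \|EF-FE\|<\frac\delta n .
\end{equation}
Thus $E$ almost commutes with $F$, is close to $0$ near the frequency $0$, and is close to $\chi^2$ near the frequency $n$. A switch for $F$ is also a switch for every function sufficiently close to $F$ in the uniform norm.

\begin{lemma}\label{lem:criterion}
Let $F$ be a Schur function, smooth on $\overline\D$, with $\|F(0)\|<1$. If $F$ has an $(n_k,L_k,2^{-k})$-switch $E_k$ for every $k\ge1$, then $\Pi(F)$ is similar to a contraction.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\chi$ and $\|F(0)\|$. The diagonal entries of $\Pi(F)$ are the contractions $V_-=P_-F$ on $H^2_-\otimes\Ee$ and $V=F$ on $H^2\otimes\Ee$. Its corner is the norm-convergent sum of the operators $X_k=n_k^{-1}P_-z^{-n_k}\chi^2zF'P_+$. For $X:H^2\otimes\Ee\to H^2_-\otimes\Ee$ put
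\[
 \nu(X)=\sup_p\Bigl\|\sum_{j,l\ge0}V_-^jXV^l\otimes p_{j+l+1}\Bigr\|,
\]
where $p=\sum p_jz^j$ runs over all matrix-valued polynomials with $\|p\|_\infty\le1$. The sum is the corner of $p\begin{psmallmatrix}V_-&X\\0&V\end{psmallmatrix}$. The function $\nu$ is subadditive and lower semicontinuous. By Paulsen's theorem it suffices to bound $\nu(X_1+\dots+X_N)$ independently of $N$.

\emph{Two estimates for $\nu$.} Telescoping and von Neumann's inequality give
\begin{equation}\label{eq:nu1}
 \nu(YV-V_-Y)\le2\|Y\| .
\end{equation}
We also claim that
\begin{equation}\label{eq:nu2}
 X=P_{[-M,0)}XP_{[0,M)}\quad\Longrightarrow\quad\nu(X)\le CM\|X\| .
\end{equation}
Let $r=\exp(-1/M)$ and $\beta=\max_{|z|=r}\|F(z)\|$. The Schwarz--Pick lemma gives $1-\beta\ge(1-\|F(0)\|)(1-r)/2\ge1/(CM)$. For $f\in H^2\otimes\Ee$,
\[
 \|P_{[0,M)}V^lf\|\le r^{-M}\|(F^lf)(r\,\cdot\,)\|\le3\beta^l\|f\| .
\]
Since $V_-^jP_{[-M,0)}=z^{-M}P_{[0,M)}V^jP_{[0,M)}z^M$, this operator has norm at most $3\beta^j$. The sum defining $\nu(X)$ is the product of the row $(V_-^jP_{[-M,0)}\otimes I)_j$, the Hankel matrix $[X\otimes p_{j+l+1}]$ and the column $(P_{[0,M)}V^l\otimes I)_l$. The Hankel matrix has norm at most $\|X\|$, so $\nu(X)\le9\|X\|/(1-\beta^2)$. This proves \eqref{eq:nu2}.

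\emph{Writing $X_k$ as a commutator.} Abbreviate $n=n_k$, $L=L_k$, $E=E_k$, and put
\[
 Y_k=P_-z^{-n}\Bigl(\frac1n\chi^2D-E\Bigr)P_+,\qquad R_k=P_-z^{-n}(EF-FE)P_+ .
\]
Expanding $\chi^2$ and using $\|P_-z^{j-n}DP_+\|\le n+|j|$, we see that $\|Y_k\|\le C_\chi+2$. Since $DF-FD=zF'$ on smooth functions,
\begin{equation}\label{eq:split}
 X_k=Y_kV-V_-Y_k+R_k .
\end{equation}
The operator $z^{-n}(EF-FE)$ lowers frequencies by at most $2n$, so $R_k=P_{[-2n,0)}R_kP_{[0,2n)}$. By \eqref{eq:switch} and \eqref{eq:nu2}, $\nu(R_k)\le C2^{-k}$.

\emph{Almost orthogonality.} Only the terms $\gamma_jz^j$ of $\chi^2$ with $j<-n$ contribute to $Y_k-P_{[-2n,0)}Y_kP_{[0,2n)}$, so this difference has norm at most $2C_\chi/n$. Next, $\|Y_kP_{[0,L)}\|\le L/n+2^{-k}$. Finally, $z^{-n}D=(D+n)z^{-n}$ gives
\[
 P_{[-L,0)}Y_k=P_{[-L,0)}\Bigl(\frac1n\chi^2D+\chi^2-z^{-n}Ez^n\Bigr)z^{-n}P_+ ,
\]
and by \eqref{eq:switch} this has norm at most $C_\chi L/n+2\cdot2^{-k}$. As $L/n\le2^{-k}$ and $2n=L_{k+1}$, we obtain
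\[
 \bigl\|Y_k-P_{[-L_{k+1},-L_k)}Y_kP_{[L_k,L_{k+1})}\bigr\|\le C2^{-k}.
\]
These compressions have mutually orthogonal ranges and mutually orthogonal initial spaces. Hence $\|Y_1+\dots+Y_N\|\le C$ for all $N$, and \eqref{eq:nu1} and \eqref{eq:split} give $\nu(X_1+\dots+X_N)\le C$.
\end{proof}

\subsection{A paradoxical decomposition}
Non-amenability enters through the next lemma. It is a substitute for the splitting of free generators into a row and a column \cite{HP}, and its first step is a familiar argument from \cite{Connes}.

\begin{lemma}\label{lem:paradox}
Let $\Nn\subset\Bcal(\mathcal F)$ be a von Neumann algebra with no hypertrace, and let $\eps>0$. There are a polynomial $W$ with coefficients in $\Nn$, unitary on $\T$, and a smooth function $y:\T\to\Bcal(\mathcal F)$ with $0\le y\le I$, such that
\[
 \Bigl\|\int_\T y\,dm\Bigr\|\le\eps,\qquad\Bigl\|\int_\T W(I-y)W^*\,dm\Bigr\|\le\eps .
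\]
\end{lemma}

\begin{proof}
\emph{The polynomial.} For a projection $q\in\Nn$, the map $\mathcal P_q\xi=q\xi q+q^\perp\xi q^\perp$ is an orthogonal projection on the Hilbert--Schmidt class of $\mathcal F$, and $\|\xi-\mathcal P_q\xi\|_2=\|q\xi-\xi q\|_2$. Suppose that every finite product of such maps had norm one. A unit vector whose norm is almost preserved by a given product of orthogonal projections is almost fixed by each factor. So there would be a net of unit vectors $\xi$ with $\|q\xi-\xi q\|_2\to0$ for every $q$. Projections span a norm-dense subspace of $\Nn$, so any cluster point of the states $x\mapsto\Tr(\xi^*x\xi)$ would be a hypertrace.

Some product therefore has norm less than one. Taking a power of it, we find $q_1,\dots,q_r$ with $\|\mathcal P_{q_1}\cdots\mathcal P_{q_r}\|\le\eps/2$. Put
\[
 W(z)=(q_1^\perp+z^2q_1)(q_2^\perp+z^4q_2)\cdots(q_r^\perp+z^{2^r}q_r).
\]
Let $M>2^{r+1}$, and let $\Av$ denote the average over the $M$-th roots of unity $\zeta$. The $2^r$ terms in the expansion of $W$ have distinct degrees below $M$, so
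$\Av W(\zeta)\xi W(\zeta)^*=\mathcal P_{q_1}\cdots\mathcal P_{q_r}\xi$.

\emph{The function $y$.} For a family $(y_\zeta)$ of positive contractions and for positive operators $\alpha,\beta$ of trace one, consider
\begin{equation}\label{eq:game}
 \Av\bigl(\Tr(\alpha y_\zeta)+\Tr(\beta_\zeta(I-y_\zeta))\bigr),\qquad\beta_\zeta=W(\zeta)^*\beta W(\zeta).
\end{equation}
Given $\alpha$ and $\beta$, let $y_\zeta$ be the support projection of $(\beta_\zeta-\alpha)_+$. By the Powers--St{\o}rmer inequality $\|\alpha^{1/2}-\beta_\zeta^{1/2}\|_2^2\le\|\alpha-\beta_\zeta\|_1$ of \cite{PS}, the value of \eqref{eq:game} is then
\[
 \Av\bigl(1-\tfrac12\|\beta_\zeta-\alpha\|_1\bigr)\le\Av\Tr(\alpha^{1/2}\beta_\zeta^{1/2})
 =\langle\mathcal P_{q_1}\cdots\mathcal P_{q_r}\alpha^{1/2},\beta^{1/2}\rangle\le\eps/2 .
\]
The expression \eqref{eq:game} is affine in $(\alpha,\beta)$. It is affine and weak-$*$ continuous in $(y_\zeta)$, which ranges over a weak-$*$ compact convex set. By the minimax theorem, a single family makes it at most $\eps/2$ for all $\alpha$ and $\beta$. For this family,
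\[
 \|\Av y_\zeta\|+\|\Av W(\zeta)(I-y_\zeta)W(\zeta)^*\|\le\eps/2 .
\]
Put $y=\sum_\zeta\eta_\zeta y_\zeta$, where $(\eta_\zeta)$ is a smooth partition of unity such that $\eta_\zeta$ has integral $1/M$ and is supported within distance $2\pi/M$ of $\zeta$. The two integrals in the statement differ from the two averages by at most $4\pi\|W'\|_\infty/M$, which is less than $\eps/2$ for large $M$.
\end{proof}

\subsection{Construction of the inner function}
We first observe that a von Neumann algebra $\Nn$ with no hypertrace can be written spatially as $M_2(\Nn_1)$. Indeed, a finite type I summand is injective and would supply a hypertrace by Lemma~\ref{lem:hyper}. In the absence of such a summand, $I$ is the sum of two equivalent projections \cite[Section~V.1]{Takesaki}. Note also that if $M_d(\Nn)$ has no hypertrace, then neither has $\Nn$, since one could tensor it with the normalised trace of $M_d$.

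Let $\Mm$ be as in Theorem~\ref{thm:fail}. Denote by $\mathcal R$ the class of finite sums
\[
 \Psi(x)=B_0+\sum_{l\ge1}\frac{B_l}{t_l-x},\qquad B_0=B_0^*\in\Mm,\quad0\le B_l\in\Mm,\quad t_l>2 .
\]
They satisfy $\im\Psi(x)\ge0$ for $\im x\ge0$. Call $\Phi$ \emph{tame} if $\Phi(x)-xI$ belongs to $\mathcal R$ and, for some spatial identification $\Mm=M_d(\Nn)$,
\begin{equation}\label{eq:tame}
 \Phi(x)=G(c(x))\,\diag\bigl(\lambda_1(x),\dots,\lambda_d(x)\bigr)\,G(c(x))^*\qquad(-1\le x\le1).
\end{equation}
Here the $\lambda_j$ are real scalar rational functions without poles on $[-1,1]$, and $G$ is a polynomial with coefficients in $\Mm$ that is unitary on $\T$. The function $\Phi(x)=xI$ is tame.

\begin{lemma}[The inductive step]\label{lem:step}
Let $\Phi$ be tame, and let $L\ge1$, $\delta>0$ and $t>2$. There is $\Psi\in\mathcal R$, with poles in $(t,\infty)$, such that for all large integers $n$ the function $\Phi+\Psi/n$ is tame and $F=c((\Phi+\Psi/n)\circ\psi)$ has an $(n,L,\delta)$-switch.
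\end{lemma}

\begin{proof}
Write $z=e^{is}$ on $\T$, and put $x(s)=\re\psi(e^{is})$ and $w(s)=c(x(s))$. These are smooth periodic functions that agree with $\psi$ and $a$ on $J$. Functions of $x$ or $w$ are regarded as multiplication operators on $L^2\otimes\Ee$ through these substitutions. Since $a$ maps $J$ diffeomorphically onto an arc, there is a constant $C_0$ such that $\int\chi^2f(w)\,dm\le C_0\int f\,dm$ for every continuous positive operator function $f$ on $\T$.

\emph{The new conjugation.} With $G=\sum_j\widehat G(j)z^j$ as in \eqref{eq:tame}, choose $\eps>0$ so that
\begin{equation}\label{eq:eps}
 2LC_0\Bigl(\sum_j\|\widehat G(j)\|\Bigr)^2\eps<\delta^2 .
\end{equation}
Write $\Nn=M_2(\Nn_1)$, and apply Lemma~\ref{lem:paradox} to $\Nn_1$ and $\eps$. Put
\[
 G_1=G\cdot\Bigl(I_d\otimes\begin{pmatrix}I&0\\0&W\end{pmatrix}\Bigr),\quad
 y_1=I_d\otimes\begin{pmatrix}y&0\\0&I-y\end{pmatrix},\quad
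 S=I_d\otimes\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
Then $Sy_1S=I-y_1$, and $G_1$ may replace $G$ in \eqref{eq:tame}. We have $G_1y_1G_1^*=Gy_2G^*$, where $y_2=I_d\otimes\diag(y,W(I-y)W^*)$ satisfies $\|\int y_2\,dm\|\le\eps$. Minkowski's inequality gives $\|\int Gy_2G^*dm\|\le(\sum_j\|\widehat G(j)\|)^2\eps$. The multiplication operator $E_\infty=\chi^2(G_1y_1G_1^*)(w)$ lies between $0$ and $I$, so by the Cauchy--Schwarz inequality and \eqref{eq:eps},
\begin{equation}\label{eq:Einf}
 \|E_\infty P_{[-L,L)}\|^2\le2L\Bigl\|\int_\T E_\infty^2\,dm\Bigr\|
 \le2L\Bigl\|\int_\T E_\infty\,dm\Bigr\|<\delta^2 .
\end{equation}

\emph{The perturbation.} Let $\dot\lambda_j=\frac d{ds}\lambda_j(x(s))$. Since $x(s)$ is injective on $J$, Weierstrass's theorem provides real polynomials $u_j$, divisible by $(1+x^2)^{\deg G_1}$, with
\begin{equation}\label{eq:approx}
 \bigl|u_j(x(s))-\tfrac\pi2\dot\lambda_j(s)\bigr|<\delta/8\quad\text{on }J .
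\end{equation}
The divisibility ensures that
\[
 U(x)=G_1(c(x))\,\diag(u_j(x))\,S\,G_1(c(x))^*\qquad(x\in\mathbb R)
\]
is a polynomial in $x$. Its coefficients are self-adjoint elements of $\Mm$. Let $r\ge\deg U$ and $\omega(x)=\prod_{l=1}^r(1-x/t_l)$, with distinct $t_l>t$ so large that \eqref{eq:approx} remains true for $u_j/\omega$. Expand $U/\omega=U_0+\sum_lU_l/(t_l-x)$, where the $U_l\in\Mm$ are self-adjoint, and put
\[
 h(x)=\sum_{l=1}^r\frac{\|U_l\|}{t_l-x},\qquad\Psi=\frac U\omega+hI\in\mathcal R .
\]
On $[-1,1]$ we have
\begin{equation}\label{eq:new}
 \Phi+\frac\Psi n=G_1\Bigl(\diag\Bigl(\lambda_j+\frac hn\Bigr)+\frac1n\diag\Bigl(\frac{u_j}\omega\Bigr)S\Bigr)G_1^* .
\end{equation}
Diagonalising $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$ by a constant unitary shows that this function is tame with respect to $\Mm=M_{2d}(\Nn_1)$.

\emph{The switch.} All the choices above are independent of $n$. Put
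\[
 T_n=\exp\Bigl(\frac{i\pi}{2n}DS\Bigr),\qquad E=\chi\,G_1T_n\,y_1\,T_n^*G_1^*\,\chi ,
\]
so that $0\le E\le I$. On the eigenspaces $S=\pm I$, the unitary $T_n$ is translation of $s$ by $\pm\pi/(2n)$. We check the three inequalities \eqref{eq:switch}.

First, $\|(T_n^{\pm1}-I)fP_{[-L,L)}\|\to0$ as $n\to\infty$ when $f$ is an operator-valued trigonometric polynomial, and hence when $f$ is any norm-continuous function. Thus $\|(E-E_\infty)P_{[-L,L)}\|\to0$, and \eqref{eq:Einf} gives $\lim_n\|EP_{[-L,L)}\|<\delta$.

Secondly, $z^{-n}T_nz^n=iT_nS$. Since $Sy_1S=I-y_1$, it follows that $z^{-n}Ez^n=\chi^2-E$ exactly.

Thirdly, consider $\Xi=G_1T_n\diag(\lambda_j+h/n)T_n^*G_1^*$. This is multiplication by a self-adjoint function. It commutes with $E$, because it commutes with $\chi$ and the diagonal factor commutes with $y_1$. By Taylor's formula,
\[
 \Xi=G_1\Bigl(\diag\Bigl(\lambda_j+\frac hn\Bigr)+\frac\pi{2n}\diag(\dot\lambda_j)S\Bigr)G_1^*+O(n^{-2})
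\]
uniformly on $\T$. Comparing with \eqref{eq:new}, and using \eqref{eq:approx} for $u_j/\omega$ together with \eqref{eq:cayley}, we get $\|F-c(\Xi)\|\le\delta/(4n)+O(n^{-2})$ on $J$. Since $E$ commutes with $c(\Xi)$ and $E=1_JE1_J$,
\[
 \|EF-FE\|\le\frac\delta{2n}+O(n^{-2}).
\]

It remains to arrange the band condition. In the definition of $E$, replace the smooth multipliers $\chi G_1(w)$, $y_1(w)$ and $G_1(w)^*\chi$ by their symmetric Fourier sums of order $\lfloor n/3\rfloor$. The new operator is self-adjoint and differs from $E$ by $O(n^{-2})$ in norm. It changes frequencies by at most $n$, since $T_n$ preserves them. For large $n$ it is the required switch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Start from $\Phi_0(x)=xI$ and $n_0=1$, and write $F_k=c(\Phi_k\circ\psi)$. At step $k$, apply Lemma~\ref{lem:step} to $\Phi_{k-1}$ with $L=L_k$, $\delta=2^{-k}$ and $t=k+2$, obtaining $\Psi_k$. Put $\Phi_k=\Phi_{k-1}+\Psi_k/n_k$, where $n_k\ge4^kn_{k-1}$ is so large that
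\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_k$ has an $(n_k,L_k,2^{-k})$-switch $E_k$;
\item the norms of the coefficients $B_l$ of $\Psi_k/n_k$ add up to at most $2^{-k}$;
\item $\|F_k-F_{k-1}\|_\infty\le2^{-k}\eps_j$ for $1\le j<k$.
\end{enumerate}
Here $\eps_j>0$ is fixed at the end of step $j$ so that $E_j$ remains an $(n_j,L_j,2^{-j})$-switch for every function within $\eps_j$ of $F_j$. Condition (c) can be met by \eqref{eq:cayley}.

The poles of all the $\Psi_k$ form a set $Z\subset(2,\infty)$ with no finite accumulation point. By (b), the $\Phi_k$ converge in norm, locally uniformly on $\C\setminus Z$, to an $\Mm$-valued function $\Phi$. It is self-adjoint on $\mathbb R\setminus Z$ and satisfies $\im\Phi(x)\ge(\im x)I$ in the upper half-plane. By \eqref{eq:cayley},
\[
 \Theta=c(\Phi\circ c^{-1})
\]
is an $\Mm$-valued Schur function with $\|\Theta(z)\|<1$ for all $z\in\D$. It continues holomorphically, with unitary values, across the complement in $\T$ of the countable closed set $c(Z)\cup\{1\}$. Hence it is inner. That set lies in $\re z>0$, so $a(\overline\D)\subset\Omega(\Theta)$ by \eqref{eq:half}.

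Let $A$ be the operator associated with $(n_k)$. Then $\sigma(A)\subset\overline\D\setminus\Sp(\Theta)$, and $\Theta(A)=\Pi(F)$ with $F=\Theta\circ a=\lim_kF_k$. By (c), each $E_k$ is an $(n_k,L_k,2^{-k})$-switch for $F$. Lemma~\ref{lem:criterion} shows that $\Theta(A)$ is similar to a contraction, and Lemma~\ref{lem:notpb} shows that $A$ is not polynomially bounded.
\end{proof}

%%=====================================================================
\section{The exact characterisation}\label{sec:exact}
%%=====================================================================

\begin{theorem}[Exact range of the transfer theorem]\label{thm:main}
Let $\Mm$ be a von Neumann algebra.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All non-constant $\Mm$-valued inner functions transfer similarity if and only if $\Mm$ is finite and injective.
\item All $\Mm$-valued inner functions with $\|\Theta(0)\|<1$ transfer similarity if and only if $\Mm$ has a hypertrace.
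\end{enumerate}
\end{theorem}

\begin{proof}
If $\|\Theta(0)\|<1$, then $\kappa>0$ for every hypertrace. So (ii) follows from Theorems~\ref{thm:transfer} and~\ref{thm:fail}.

Let $\Mm$ be finite and injective, and let $\Theta$ be non-constant. By Lemma~\ref{lem:kernel}, $I-\Theta(0)\Theta(0)^*\ne0$. Lemma~\ref{lem:hyper} gives a hypertrace with $\kappa>0$, and Theorem~\ref{thm:transfer} applies.

Otherwise Lemma~\ref{lem:hyper} gives a non-zero central projection $p$ such that $\Mm p$ has no hypertrace. Take $\Theta$ and $A$ from Theorem~\ref{thm:fail} for $\Mm p$. The $\Mm$-valued inner function $\Theta\oplus(I-p)$ is non-constant and has the same singularity set as $\Theta$. Its value at $A$ is $\Theta(A)\oplus I$, which is similar to a contraction, whereas $A$ is not.
\end{proof}

\begin{corollary}[Groups and factors]
Douglas's conjecture holds with coefficients in the von Neumann algebra of a discrete group if and only if the group is amenable. Among factors with separable predual, it holds exactly for the matrix algebras and the hyperfinite $\mathrm{II}_1$ factor.
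\end{corollary}

\begin{proof}
A group von Neumann algebra is finite, and it is injective exactly when the group is amenable. By \cite{Connes}, the hyperfinite factor is the only injective $\mathrm{II}_1$ factor with separable predual.
\end{proof}

\begin{remark}[$C^*$-algebras]
Theorem~\ref{thm:transfer} holds for every unital $C^*$-algebra with a hypertrace. The proof of Theorem~\ref{thm:fail} relies on repeated halving of the algebra, and we do not know whether that theorem is true for every unital $C^*$-algebra without a hypertrace.
\end{remark}

%%=====================================================================
\section{A variant for arbitrary holomorphic functions}\label{sec:variant}
%%=====================================================================

We return to scalar functions, but let $A$ act on any non-zero complex Banach space. A compact set $Y\supset\sigma(A)$ is \emph{$K$-spectral} for $A$ if $\|g(A)\|\le K\sup_Y|g|$ for all $g$ holomorphic near $Y$. On a Hilbert space it is \emph{completely $K$-spectral} if the same holds for matrix-valued $g$. We replace Lyapunov operators by the localisation formula \eqref{eq:vit}.

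\begin{theorem}[Transfer of $K$-spectral sets]\label{thm:pullback}
Let $f$ be holomorphic on an open set $U\supset\sigma(A)$, and let $X,Y\subset\C$ be compact with $f^{-1}(X)\subset Y$. Suppose that $f'$ has no zero on $\sigma(A)\cap\partial Y$. There is a constant $C$, depending only on $A$, $f$ and $Y$, such that if $X$ is $K$-spectral for $f(A)$, then $Y$ is $CK$-spectral for $A$. On a Hilbert space the same holds for completely $K$-spectral sets.
\end{theorem}

\begin{proof}
We have $K\ge1$, and $\sigma(A)\subset Y$ by the spectral mapping theorem. Cover $\sigma(A)\cap\partial Y$ by finitely many open discs $\Delta_j\subset U$ on which $f$ is injective. Choose $\eta_j\in C_c^\infty(\Delta_j)$ whose sum equals $1$ on an open set $O\supset\sigma(A)\cap\partial Y$.

Let $g$ be holomorphic near $Y$, scalar or matrix-valued as appropriate, with $\sup_Y\|g\|\le1$. After multiplying by a cut-off equal to $1$ near $Y$, we may assume that $g$ is smooth on $\C$ and $\|g\|_\infty\le2$. The functions $g_j=\Cau(\eta_j\,\dbar g)$ are holomorphic near $Y$, and by \eqref{eq:vit} they are bounded independently of $g$. The remainder $g_0=g-\sum_jg_j$ is holomorphic on $O\cup\operatorname{int}Y$, a neighbourhood of $\sigma(A)$ that does not depend on $g$. Hence $\|g_0(A)\|\le C$.

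Fix $j$ and a contour $\Gamma$ surrounding $\sigma(A)$ in $U$. The divided difference $q(\zeta,\lambda)=(f(\zeta)-f(\lambda))/(\zeta-\lambda)$ is holomorphic on $U^2$. For $\zeta\in\Gamma$ put
\[
 h_\zeta(w)=\frac1\pi\int_\C\frac{q(\zeta,\lambda)\,\eta_j(\lambda)\,\dbar g(\lambda)}{w-f(\lambda)}\,d^2\lambda .
\]
On the support of $\eta_j\,\dbar g$ we have $f(\lambda)\notin X$, so $h_\zeta$ is holomorphic near $X$. With $v=(f|_{\Delta_j})^{-1}$, a change of variable gives
\[
 h_\zeta=\Cau\bigl(\alpha_\zeta\,\dbar(g\circ v)\bigr),\qquad
 \alpha_\zeta=v'\cdot\bigl((q(\zeta,\cdot)\eta_j)\circ v\bigr).
\]
By \eqref{eq:vit}, $\|h_\zeta\|_\infty\le C$ uniformly in $\zeta$ and $g$. Finally,
$(A-\lambda I)^{-1}=q(A,\lambda)(f(A)-f(\lambda)I)^{-1}$ on the same support. Writing $q(A,\lambda)$ as a Cauchy integral, we obtain
\[
 g_j(A)=\frac1\pi\int_\C(A-\lambda I)^{-1}\eta_j(\lambda)\,\dbar g(\lambda)\,d^2\lambda
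 =\frac1{2\pi i}\int_\Gamma R(\zeta,A)\,h_\zeta(f(A))\,d\zeta ,
\]
entrywise in the matrix case. Thus $\|g_j(A)\|\le CK$, and summing over $j$ completes the proof.
\end{proof}

For $X=Y=\overline\D$ the condition on $f'$ is automatic. The only hypothesis that remains is the one forced by operators on a one-dimensional space.

\begin{corollary}[Functions that need not be inner]
Let $f$ be holomorphic on an open set $U\supset\sigma(A)$, with $|f|>1$ on $U\setminus\overline\D$. If $f(A)$ is polynomially bounded, then so is $A$. If $A$ acts on a Hilbert space and $f(A)$ is similar to a contraction, then so is $A$.
\end{corollary}

\begin{proof}
In both cases $\sigma(f(A))\subset\overline\D$. If $\zeta\in\sigma(A)\cap\T$, then $|f(\zeta)|=1$. The function $\log|f|$ is harmonic near $\zeta$, vanishes at $\zeta$ and is positive outside $\overline\D$, so $f'(\zeta)\ne0$ by Hopf's lemma. Apply Theorem~\ref{thm:pullback} and, for the second statement, Paulsen's theorem.
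\end{proof}

Every non-constant scalar inner function $\Theta$ satisfies this hypothesis on $U=\Omega(\Theta)$. For general sets the restriction on critical points is sharp.

\begin{proposition}[Critical points on the boundary]
Let $f$ be holomorphic on $U$, and let $X$ and $Y=f^{-1}(X)$ be compact. If $f'(z_0)=0$ for some $z_0\in\partial Y$, then there is a Hilbert space operator $A$ with $\sigma(A)\subset Y$ such that $f(A)$ is normal but $Y$ is not $K$-spectral for $A$ for any $K$.
\end{proposition}

\begin{proof}
Choose $\lambda_n\notin Y$ tending to $z_0$, and let $y_n$ be a point of $Y$ nearest to $\lambda_n$, so that $y_n\to z_0$. As $z_0\in\partial Y$, the function $f$ is not constant near $z_0$, and the divided difference $q(z_0,\cdot)$ has an isolated zero at $z_0$. By Hurwitz's theorem, after discarding finitely many $n$, there are $y_n'\to z_0$ with $q(y_n,y_n')=0$. Then $f(y_n')=f(y_n)$, so $y_n'\in Y$. Put
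\[
 A=\bigoplus_n\begin{pmatrix}y_n&1\\0&y_n'\end{pmatrix}.
\]
We have $\sigma(A)\subset Y$ and $f(A)=\bigoplus_nf(y_n)I$. The function $g_n(z)=(\lambda_n-y_n)/(\lambda_n-z)$ is bounded by $1$ on $Y$. The off-diagonal entry in the $n$-th block of $g_n(A)$ is $1/(\lambda_n-y_n')$, which tends to infinity.
\end{proof}

\end{document}
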